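\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[2]{\medskip\noindent #1. {\em #2.}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{$\;\;\Box$\par\medskip}

\title{\bf On the comparison of universal deformation rings with ${\rm SL}_2$-character schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnote[0]{Key words and phrases: Pseudo-representation, Universal deformation, Character scheme, Skein algebra, Knot and link groups}

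{\small{\bf Abstract.} Morishita, Takakura, Terashima and Ueki identified the universal deformation ring of an irreducible $\SL_2$-representation of a finitely generated group $\Pi$ with a completed local ring of the character scheme. We determine how far irreducibility can be dropped. In odd residue characteristic $p$, the identification holds for every residual pseudo-representation if $\dim H_1(\Pi,\F_p)\le 2$. This bound is optimal: for every prime $p$ we construct a finite $p$-group with three generators for which the map from the skein algebra to the character algebra is neither injective nor surjective, over any ring in which $p$ is not invertible. In particular, the embedding problem for pseudo-representations has a negative answer in every positive characteristic and every dimension $\ge 2$. For knot groups the map is an isomorphism over all commutative rings. In each positive characteristic there is a link with six components for which it is not injective.}

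\sect{Introduction}

In arithmetic topology, knot groups play the part of Galois groups. Guided by this analogy, Morishita, Takakura, Terashima and Ueki ([12]) carried Mazur's deformation theory ([11]) over to $\SL_2$-representations of a finitely generated group $\Pi$. Their Theorem 3.2.1 says that for an irreducible representation $\overline\rho$ over an algebraically closed field $k$ of characteristic $\neq 2$, with trace $\overline T$, one has
$$ {\boldsymbol R}_{\overline T}\otimes_{\cal O}k\;\simeq\;\fB_k(\Pi)^{\wedge}_{[\overline\rho]}. $$
Here ${\boldsymbol R}_{\overline T}$ is the universal deformation ring of $\overline T$, and $\fB_k(\Pi)$ is the ring of invariant functions on the representation scheme. Both sides make sense for reducible $\overline\rho$ too. The left side is a completion of the skein algebra $\fC_k(\Pi)$, so the underlying question is where the natural map
$$ \iota_\Lambda:\fC_\Lambda(\Pi)\longrightarrow\fB_\Lambda(\Pi) $$
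is an isomorphism, for a given ring of coefficients $\Lambda$.

It is an isomorphism in characteristic $0$ ([16], [3], [17], [10]) and on the absolutely irreducible locus over $\Z$ ([18], [13]; see also [8]). Building on [1] and [4], Wang-Erickson ([19, Theorem A]) proved in all dimensions that the corresponding morphism is a finite universal homeomorphism, and an isomorphism in the residually multiplicity free case. For $\SL_2$ this leaves the scalar characters $2\chi$ in positive characteristic. There Luo ([9]) found by computer that the map has a kernel for $p=2$ and an extraspecial group of order $32$, which has four generators. Thus a pseudo-representation need not come from a representation over a larger ring, which answers the embedding problem of [1], [4] negatively in that case. Luo also proved injectivity, over $\Z_2$, for abelian and dihedral $2$-groups. We know of no earlier counterexample for odd $p$, and of none to surjectivity.

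We treat the scalar characters and find the exact threshold. For odd $p$, the map $\iota_\Lambda$ is an isomorphism at all points of residue characteristic $p$ if $\dim H_1(\Pi,\F_p)\le 2$. For $p=2$ the same holds if $H_1(\Pi,\Z)$ has rank $\le 1$ and no $2$-torsion (Theorem 3.1.1). So the theorem of [12] holds for knot groups with no hypothesis on $\overline\rho$ or $k$, and it holds integrally. None of these bounds can be relaxed. In particular, for every $p$ both injectivity and surjectivity fail for a $p$-group with three generators (Theorem 4.1.1). Hence $\iota_\Lambda$ is an isomorphism for all $\Pi$ if and only if $\Lambda$ is a $\Q$-algebra. The threshold has a precedent in invariant theory. Hochster, Jeffries, Pandey and Singh ([6]) showed that in odd characteristic the ${\rm O}_3$-invariants of $r$ vectors form a pure subring exactly when $r\le 2$, and our counterexamples to injectivity exploit this kind of impurity.

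The paper is arranged as follows. Section 1 introduces the comparison map and reduces its study to the scalar points. In Section 2 we compute the invariants for Cayley--Hamilton algebras with two generators. In Section 3 we deduce the comparison theorem and apply it to deformation rings and to knots. Section 4 constructs the finite $p$-groups, using Pink's theorem ([15]) when $p$ is odd. In Section 5 we show that the result for knots does not extend to all links, and we list the cases of links that we leave undecided.

\medskip\noindent{\bf Notation.} Throughout, $\Pi$ is a finitely generated group. Rings of coefficients are commutative. We write $G$ for the group scheme $\GL_2$ acting by conjugation, and invariants are always those of the group scheme.

\sect{1. Pseudo-representations and character algebras}

In Subsection 1.1 we define the comparison map. In Subsection 1.2 we express it through a Cayley--Hamilton algebra and examine this algebra at scalar points. In Subsection 1.3 we deal with the other points.

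\sub{1.1}{The comparison map} A {\em pseudo-$\SL_2$-representation} over a ring $R$ is a map $T:\Pi\to R$ such that
$$ T(1)=2,\qquad T(g)T(h)=T(gh)+T(g^{-1}h)\quad(g,h\in\Pi). $$
These relations imply $T(gh)=T(hg)$. They describe the $2$-dimensional determinants of [4] with trivial determinant character. When $2$ is invertible they are equivalent to the definition of [12], by the proof of Lemma 3.2.2 there.

Let $\Lambda$ be a ring. The {\em skein algebra} $\fC_\Lambda(\Pi)$ is the $\Lambda$-algebra carrying the universal pseudo-$\SL_2$-representation $g\mapsto t_g$. Let $\fA_\Lambda(\Pi)$ be the $\Lambda$-algebra carrying the universal representation $\rho$ of $\Pi$ in $\SL_2$. The {\em character algebra} is $\fB_\Lambda(\Pi):=\fA_\Lambda(\Pi)^G$, and
$$ \iota_\Lambda:\fC_\Lambda(\Pi)\longrightarrow\fB_\Lambda(\Pi),\qquad t_g\mapsto\tr\,\rho(g). $$
The rings $\fC$ and $\fA$ commute with any change of $\Lambda$. Taking invariants commutes with flat base change, both in $\Lambda$ and in $\fC_\Lambda(\Pi)$.

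Let $\fp$ be a prime ideal of $\fC_\Lambda(\Pi)$ with residue field $\kappa$. We call $\fp$ {\em scalar} if $t_g=2\chi(g)$ in $\kappa$ for some character $\chi:\Pi\to\{\pm1\}$.

\stm{Lemma 1.1.1}{If $\fp$ is not scalar, then $t_\gamma^2-4\notin\fp$ for some $\gamma\in\Pi$.}

\pf Otherwise $t_g=2\chi(g)$ in $\kappa$ for a function $\chi$ with values $\pm1$. In characteristic $2$ we may take $\chi=1$. In other characteristics, $2\chi(g)\chi(h)=\chi(gh)+\chi(g^{-1}h)$ is nonzero. So the two terms on the right agree, and $\chi$ is a character. \epf

\sub{1.2}{Cayley--Hamilton algebras} By a {\em Cayley--Hamilton algebra} over $R$ we mean an $R$-algebra $E$ with an $R$-linear map $T:E\to R$ such that $T(1)=2$, $T(uv)=T(vu)$ and
$$ uv+vu=T(u)v+T(v)u+T(uv)-T(u)T(v)\quad(u,v\in E). \leqno{(1.2.1)}$$
Let $A(E)$ be the commutative $R$-algebra that represents trace-preserving $R$-algebra homomorphisms from $E$ to $2\times2$ matrices. Its formation commutes with base change.

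For $R=\fC_\Lambda(\Pi)$, put
$$ E(\Pi):=R[\Pi]/(g+g^{-1}-t_g\;;\;g\in\Pi),\qquad T(g):=t_g. $$
Expanding $gh+h^{-1}g^{-1}=t_{gh}$ gives (1.2.1). So $E(\Pi)$ is spanned over $R$ by the ordered square-free products of the generators of $\Pi$. A trace-preserving homomorphism sends each $g$ to a matrix of determinant $1$, by the Cayley--Hamilton theorem. Hence $A(E(\Pi))=\fA_\Lambda(\Pi)$, and $\iota_\Lambda$ is the structure map $R\to A(E(\Pi))^G$.

\stm{Lemma 1.2.2}{Let $\fp$ be scalar and let $d=\dim_\kappa H_1(\Pi,\kappa)$. Then $E(\Pi)_\fp$ is a local ring, generated as an $R_\fp$-algebra by $d$ elements of $\Pi$.}

\pf In $E(\Pi)\otimes_R\kappa$ put $\nu_g:=\chi(g)g-1$. These elements have square zero, and they anticommute by (1.2.1). So they generate a nilpotent ideal $\mathfrak n$ with quotient $\kappa$. The map $g\mapsto\nu_g$ induces a surjection $H_1(\Pi,\kappa)\to\mathfrak n/\mathfrak n^2$. Hence any $d$ elements of $\Pi$ spanning $H_1(\Pi,\kappa)$ generate $E(\Pi)\otimes_R\kappa$. Now apply Nakayama's lemma to the finite $R_\fp$-module $E(\Pi)_\fp$. \epf

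\sub{1.3}{Non-scalar points} The next statement is essentially contained in [1, \S1.3] and [19]. We include a proof valid for any $\Lambda$.

\stm{Proposition 1.3.1}{If $\fp$ is not scalar, then $\iota_\Lambda$ becomes an isomorphism after localization at $\fp$.}

\pf Take $\gamma$ as in Lemma 1.1.1. We may pass to the faithfully flat extension $R':=R_\fp[\alpha]/(\alpha^2-t_\gamma\alpha+1)$. In $E:=E(\Pi)\otimes_R R'$, the element $e:=(\gamma-\alpha^{-1})/(\alpha-\alpha^{-1})$ is an idempotent of trace $1$. Put $e':=1-e$, $U:=eEe'$ and $V:=e'Ee$. By (1.2.1), $u=T(u)e$ for $u\in eEe$, and likewise for $e'$. Computing $bcb'$ in two ways gives $T(bc)b'=T(b'c)b$ for $b,b'\in U$ and $c\in V$.

The homomorphisms that send $e$ to ${\rm diag}(1,0)$ are represented by
$$ {\cal A}:={\rm Sym}_{R'}(U\oplus V)/(b\cdot c-T(bc)\;;\;b\in U,\ c\in V). $$
The idempotent matrices of trace $1$ form the quotient of $G$ by its diagonal torus. So $A(E)^G$ is the ring of torus invariants of ${\cal A}$. This is the part ${\cal A}_0$ of degree $0$, where $U$ has degree $1$ and $V$ has degree $-1$. Clearly $R'\to{\cal A}_0$ is onto. It has the retraction $b_1\cdots b_nc_1\cdots c_n\mapsto\prod T(b_ic_i)$, which is well defined by the identity above. \epf

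\sect{2. Cayley--Hamilton algebras with two generators}

In this section $2$ is invertible. In Subsection 2.1 we state the result and describe two generic matrices. In Subsection 2.2 we construct a substitute for the Reynolds operator, and in Subsection 2.3 we use it to compute the invariants.

\sub{2.1}{Two traceless matrices} Our aim is the following.

\stm{Theorem 2.1.1}{Let $R$ be any $\Z[\frac12]$-algebra and let $E$ be a Cayley--Hamilton algebra over $R$ generated by two elements. Then $R\to A(E)^G$ is an isomorphism.}

For traceless matrices we write
$$ m=\begin{pmatrix}m_0&m_+\\ m_-&-m_0\end{pmatrix},\quad \langle m,m'\rangle:=\tfrac12\tr(mm'),\quad m\times m':=\tfrac12(mm'-m'm), $$
so that $mm'=\langle m,m'\rangle+m\times m'$. Conjugation $m\mapsto n_\theta^{-1}mn_\theta$ by $n_\theta:=\left(\begin{smallmatrix}1&0\\ \theta&1\end{smallmatrix}\right)$ sends $m_0$ to $m_0+\theta m_+$.

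Let $P$ be the polynomial ring over $\Z[\frac12]$ on the six coordinates of two traceless matrices $x,y$. Put
$$ z:=x\times y,\quad a:=\langle x,x\rangle,\quad b:=\langle x,y\rangle,\quad c:=\langle y,y\rangle,\quad \delta:=b^2-ac, $$
and $q(X,Y):=cX^2-2bXY+aY^2$. Direct computation gives
$$ \langle z,x\rangle=\langle z,y\rangle=0,\quad \langle z,z\rangle=\delta,\quad z\times x=bx-ay,\quad z\times y=cx-by, $$
$$ x_+x_-=a-x_0^2,\quad y_+y_-=c-y_0^2,\quad x_\pm y_\mp=b-x_0y_0\pm z_0, \leqno{(2.1.2)}$$
$$ z_+^2=q(x_+,y_+),\qquad z_0^2=q(x_0,y_0)+\delta. \leqno{(2.1.3)}$$
Let $S:=\Z[\frac12][a,b,c]$ and $M:=Sx\oplus Sy\oplus Sz$. Order the monomials of $P$ so that $x_+,y_-$ count $3$, $x_0,y_0$ count $2$ and $x_-,y_+$ count $0$. Then $a,b,c$ have the pairwise coprime leading monomials $x_0^2,\ x_+y_-,\ y_0^2$, with unit coefficients. Hence $P$ is free over $S$, with a basis of monomials.

Put $N:=S[X,Y,Z]/(Z^2-q(X,Y))$. We regard $M$ as the submodule $SX\oplus SY\oplus SZ$ of $N$. By (2.1.3) there is an $S$-algebra homomorphism $j:N\to P$ with $j(m)=m_+$ for $m\in M$. It respects two gradings. The {\em degree} is the usual one on $P$, so $X,Y$ have degree $1$ and $Z,a,b,c$ have degree $2$. The {\em weight} of $m_+,m_0,m_-$ is $1,0,-1$, so $X,Y,Z$ have weight $1$ and $S$ has weight $0$.

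\sub{2.2}{A retraction} The point of the following lemma is that $\lambda$ will be compatible with all ideals of relations at once.

\stm{Lemma 2.2.1}{There is an $S$-linear map $\lambda:P\to N$ with $\lambda\circ j={\rm id}$ and the following property. For $f\in P$ and $i\in\{+,0,-\}$, the map $M\to N$, $m\mapsto\lambda(m_if)$, is an $N$-linear combination of the six maps sending $m$ to
$$ m,\quad m\times y,\quad m\times x,\quad \langle m,x\rangle,\quad\langle m,y\rangle,\quad\langle m,z\rangle. $$}

\pf {\em Step 1: construction modulo $\delta$.} Let $\widetilde N:=\Z[\frac12][s,t,X,Y]$ and $\zeta:=sY-tX$. The words even and odd will refer to the total degree in $s,t$. The homomorphism $N\to\widetilde N$ given by $(a,b,c,Z)\mapsto(s^2,st,t^2,\zeta)$ identifies $N/\delta N$ with $\overline N:=\widetilde N^{\rm ev}\oplus\zeta\widetilde N^{\rm ev}$. Define an $S$-algebra homomorphism $\phi:P\to\widetilde N[\theta]$ by
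$$ \phi(x)=n_\theta^{-1}\begin{pmatrix}s&X\\0&-s\end{pmatrix}n_\theta,\qquad \phi(y)=n_\theta^{-1}\begin{pmatrix}t&Y\\0&-t\end{pmatrix}n_\theta. $$
Then
$$ \phi(z)=s\phi(y)-t\phi(x). \leqno{(2.2.2)}$$
Give $s,t$ degree $1$ and weight $0$, and give $\theta$ degree $0$ and weight $-1$. Then $\phi$ respects both gradings.

Define a $\Z[\frac12][s,t]$-linear map $L:\widetilde N[\theta]\to\widetilde N$ as follows. It is the identity on $\widetilde N$ and zero in negative weights. If $\mu$ is a monomial in $X,Y$ with at least $k\ge1$ factors, choose $k$ of them, replace each chosen $X$ by $s$ and each chosen $Y$ by $t$, and let $L(\theta^k\mu)$ be $\frac12(-2)^k$ times the result. The map $L$ respects both gradings.

We claim that $L\phi(P)\subset\overline N$. Let $\psi:\widetilde N\to\Z[\frac12][s,t,r^{\pm1}]$ be given by $X\mapsto sr$, $Y\mapsto tr$. Its kernel is $\zeta\widetilde N$. Extend it to $\psi_+$ and $\psi_-$ on $\widetilde N[\theta]$ by $\theta\mapsto0$ and $\theta\mapsto-2/r$. In weights $\ge0$ we have $\psi L=\frac12(\psi_++\psi_-)$. Moreover
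$$ \psi_\pm\phi(x)=s\begin{pmatrix}\pm1&r\\0&\mp1\end{pmatrix},\qquad\psi_\pm\phi(y)=t\begin{pmatrix}\pm1&r\\0&\mp1\end{pmatrix}. $$
So the involution $(s,t,r)\mapsto(-s,-t,-r)$ exchanges $\psi_+\phi$ and $\psi_-\phi$, and therefore fixes $\psi L\phi(f)$ for all $f\in P$. It acts by $+1$ on the image of even elements of $\widetilde N$ and by $-1$ on the image of odd elements. Hence the odd part of $L\phi(f)$ lies in $\zeta\widetilde N$, and so in $\zeta\widetilde N^{\rm ev}$. This proves the claim.

{\em Step 2: lifting.} Since $P$ has an $S$-basis of monomials, $L\phi:P\to N/\delta N$ lifts to an $S$-linear map $\lambda:P\to N$ respecting both gradings. The map $\lambda j-{\rm id}$ takes values in $\delta N$. The part of $N$ of weight $d$ is generated over $S$ in degrees $d$ and $d+1$, while the part of $\delta N$ of weight $d$ starts in degree $d+4$. Hence $\lambda j={\rm id}$.

{\em Step 3: the six maps.} Describe an $S$-linear map $M\to N$ by its values $(\mu_1,\mu_2,\mu_3)$ at $x,y,z$. By (2.2.2), the map $m\mapsto\lambda(m_if)$ satisfies
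$$ \mu_3=s\mu_2-t\mu_1\quad\mbox{in }\widetilde N. \leqno{(2.2.3)}$$
The six maps in the statement are
$$ (X,Y,Z),\ (Z,0,cX-bY),\ (0,-Z,bX-aY),\ (a,b,0),\ (b,c,0),\ (0,0,\delta). $$
They satisfy (2.2.3), and the last three span a module containing $\delta N^3$. It remains to show that they span all solutions of (2.2.3) in $\overline N^3$.

Subtracting multiples of the second and third, we make $\mu_1,\mu_2$ even. Then $\mu_3$ is odd, so $\mu_3=\zeta\nu$ with $\nu$ even. Subtracting $\nu$ times the first, we get $\mu_3=0$ with $\mu_1,\mu_2$ still even. Now $s\mu_2=t\mu_1$, so $(\mu_1,\mu_2)=(s,t)\mu$ with $\mu$ odd. Write $\mu=s\nu_1+t\nu_2$ with $\nu_1,\nu_2$ even. The triple is then $\nu_1(a,b,0)+\nu_2(b,c,0)$. \epf

\sub{2.3}{Proof of Theorem 2.1.1} We may choose traceless generators $x',y'$ of $E$. Make $R$ an $S$-algebra by sending $a,b,c$ to $\frac12T(x'^2),\frac12T(x'y'),\frac12T(y'^2)$. A subscript $R$ will denote $\otimes_SR$. By (1.2.1), $E$ is a quotient of the Clifford algebra $R\oplus M_R$, compatibly with traces. The kernel $J$ is an ideal consisting of traceless elements. Therefore
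$$ J\subset M_R,\qquad J\times M_R\subset J,\qquad\langle J,M_R\rangle=0. $$
We have $A(E)=P_R/\mathfrak a$, where $\mathfrak a$ is generated by the entries $e_i$ of the elements $e\in J$. Lemma 2.2.1 gives $\lambda_R(\mathfrak a)\subset JN_R$. As $\lambda j={\rm id}$, we obtain
$$ j_R^{-1}(\mathfrak a)=JN_R. \leqno{(2.3.1)}$$
In weight $0$ this says that $R\to A(E)$ is injective.

Let $f\in A(E)^G$. It is invariant under the diagonal torus, so it has weight $0$. By (2.1.2) we can write $f=F(x_0,y_0,z_0)$ with $F\in R[X,Y,Z]$. Choose $F$ of least total degree $d$ in $X,Y,Z$, and let $F_d$ be its top homogeneous part. Invariance under $n_\theta$ gives
$$ F(x_0+\theta x_+,\,y_0+\theta y_+,\,z_0+\theta z_+)=f\quad\mbox{in }A(E)[\theta]. $$
Suppose $d>0$. The coefficient of $\theta^d$ gives $F_d(x_+,y_+,z_+)=0$. By (2.3.1),
$$ F_d\equiv(Z^2-q(X,Y))\,F'\pmod{J\cdot R[X,Y,Z]} $$
with $F'$ homogeneous of degree $d-2$, or zero. By (2.1.3), $F_d(x_0,y_0,z_0)=\delta F'(x_0,y_0,z_0)$ in $A(E)$. This contradicts the choice of $F$. So $d=0$ and $f\in R$. \epf

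\sect{3. The universal deformation ring and the character scheme}

In Subsection 3.1 we prove the comparison theorem. In Subsection 3.2 we state its consequences for deformation rings and for knots and links.

\sub{3.1}{The comparison theorem} Cases (i) and (ii) below are the known ones.

\stm{Theorem 3.1.1}{Let $\Lambda$ be a ring and let $\fp$ be a prime ideal of $\fC_\Lambda(\Pi)$ of residue characteristic $p\ge0$. Then $\iota_\Lambda$ becomes an isomorphism after localization at $\fp$ in each of the following cases.\\
{\rm (i)} $\fp$ is not scalar.\\
{\rm (ii)} $p=0$.\\
{\rm (iii)} $p$ is odd and $\dim H_1(\Pi,\F_p)\le2$.\\
{\rm (iv)} $p=2$, and $H_1(\Pi,\Z)$ has rank $\le1$ and no $2$-torsion.}

\pf Case (i) is Proposition 1.3.1. Case (ii) follows by flat base change from the fact that $\iota_\Q$ is an isomorphism ([10, Theorem 2.5]). So let $\fp$ be scalar. Case (iii) follows from Lemma 1.2.2 and Theorem 2.1.1, applied to $E(\Pi)_\fp$.

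In case (iv), Lemma 1.2.2 shows that $E(\Pi)_\fp$ is a commutative local ring in which every $g\in\Pi$ is congruent to $1$ modulo the maximal ideal. If the image of $g$ has odd order $n$, then $1+g+\cdots+g^{n-1}$ is a unit, so $g=1$ in $E(\Pi)_\fp$. Thus $\Pi\to E(\Pi)_\fp^\times$ factors through $\Pi':=H_1(\Pi,\Z)/\mbox{torsion}$. Consequently the surjections $\fC_\Lambda(\Pi)\to\fC_\Lambda(\Pi')$ and $\fA_\Lambda(\Pi)\to\fA_\Lambda(\Pi')$ become isomorphisms at $\fp$. We are reduced to the trivial group, where there is nothing to prove, and to $\Z$.

The algebra $\fC_\Lambda(\Z)$ is generated by the trace $t$ of a generator, and restriction to companion matrices maps $\Lambda[\SL_2]^G$ onto $\Lambda[t]$. This restriction is injective. Indeed, a matrix with invertible lower left entry is conjugate to a companion matrix, and that entry is not a zero divisor in $\Lambda[\SL_2]$. Hence $\fC_\Lambda(\Z)=\Lambda[t]=\fB_\Lambda(\Z)$. \epf

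\rem{Remark 3.1.2} Both conditions in (iv) are needed. Let $F$ be a free group and $R\subset\fA_{\F_2}(F)$ the subring generated by the traces. Let $\mathfrak m\subset R$ be the maximal ideal that they generate. Take $g\in F$ with $T(g)\ne0$, and put $\Pi:=F/\langle\!\langle g^2\rangle\!\rangle$. Since $g^2=1+T(g)g$, we have $\iota_{\F_2}(t_g)=0$. By the same formula, $T$ modulo $T(g)\mathfrak m$ is a pseudo-representation of $\Pi$. As $R$ is a domain, $t_g$ is nonzero at the trivial character. This applies to $\Z/2\Z$ and to $\langle a,b\mid(aba^{-1}b^{-1})^2\rangle$, whose abelianization is $\Z^2$.

\sub{3.2}{Deformations, knots and links} Let ${\cal O}$ be a complete discrete valuation ring with any residue field $k$, and let $\overline T:\Pi\to k$ be a pseudo-$\SL_2$-representation. It defines a maximal ideal of $\fC_{\cal O}(\Pi)$. The completion at this ideal represents the deformations of $\overline T$ to complete Noetherian local ${\cal O}$-algebras with residue field $k$. So it is the universal deformation ring ${\boldsymbol R}_{\overline T}$. Theorem 3.1.1 for $\Lambda={\cal O}$ and $\Lambda=k$ gives at once:

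\stm{Corollary 3.2.1}{Suppose that $\overline T$ falls under one of the cases {\rm(i)--(iv)}. Then $\fB_{\cal O}(\Pi)$ and $\fB_k(\Pi)$ each have exactly one prime ideal $[\overline T]$ above $\overline T$, and
$$ {\boldsymbol R}_{\overline T}\;\simeq\;\fB_{\cal O}(\Pi)^\wedge_{[\overline T]},\qquad {\boldsymbol R}_{\overline T}\otimes_{\cal O}k\;\simeq\;\fB_k(\Pi)^\wedge_{[\overline T]}. $$}

The group of a link in $S^3$ with $r$ components has abelianization $\Z^r$. Hence we also have:

\stm{Corollary 3.2.2}{For a knot group, $\iota_\Lambda$ is an isomorphism for every ring $\Lambda$. For the group of a link with two components, and for any group with two generators, $\iota_\Lambda$ is an isomorphism whenever $2\in\Lambda^\times$.}

\sect{4. Examples for finite $p$-groups}

In this section we show that the bound in Theorem 3.1.1 (iii) is optimal. Subsection 4.1 contains the statement and its corollaries. In Subsection 4.2 we prove two facts about three matrices modulo an odd prime, and in Subsection 4.3 we transfer them to a group. Subsection 4.4 treats $p=2$.

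\sub{4.1}{Failure of the comparison} We shall prove the following.

\stm{Theorem 4.1.1}{For every prime $p$ there is a finite $p$-group $\Pi$ with three generators such that $\iota_\Lambda$ is neither injective nor surjective for any ring $\Lambda$ with $p\Lambda\neq\Lambda$.}

It suffices to find, over $\Z$, elements
$$ v\in{\rm Ker}\,\iota\setminus p\,\fC(\Pi),\qquad\xi\in\fB(\Pi)\setminus\big(\iota(\fC(\Pi))+p\,\fA(\Pi)\big). \leqno{(4.1.2)}$$
Indeed, $\Lambda/p\Lambda$ is faithfully flat over $\F_p$, so $v\otimes1$ is nonzero and $\xi\otimes1$ is not in the image of $\iota_\Lambda$. We may also work over $\Z_p$. By flatness, elements as in (4.1.2) over $\Z_p$ are $\Z_p$-linear combinations of elements of ${\rm Ker}\,\iota_\Z$ and of $\fB_\Z(\Pi)$, and one term of each combination satisfies (4.1.2).

For a finite $p$-group and a field $k$ of characteristic $p$, both $\fC_k(\Pi)$ and $\fB_k(\Pi)$ are Artinian local. So the map ${\boldsymbol R}_{\overline T}\otimes_{\cal O}k\to\fB_k(\Pi)^\wedge$ at the trivial character is neither injective nor surjective.

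\stm{Corollary 4.1.3}{{\rm (1)} The map $\iota_\Lambda$ is an isomorphism for all $\Pi$ if and only if $\Lambda$ is a $\Q$-algebra.\\
{\rm (2)} For every prime $p$ and every $d\ge2$, there is a $d$-dimensional determinant, in the sense of {\rm [4]}, of a finite group over a finite local $\F_p$-algebra $R$ that does not come from a representation over any ring containing $R$.}

\pf (1) follows from Theorems 3.1.1 and 4.1.1. For (2), take a prime $\ell\ne p$, a finite field $k\supset\F_p$ containing the $\ell$-th roots of unity, and $R:=\fC_k(\Pi)$ with $\Pi$ as in Theorem 4.1.1. If $g\mapsto t_g$ were the trace of an $\SL_2$-representation over $R'\supset R$, the inclusion would factor through $\iota_k$. This is impossible, which settles $d=2$.

For $d>2$, consider on $\Pi\times\Z/\ell\Z$ the product of this determinant with $d-2$ copies of a nontrivial character of $\Z/\ell\Z$. Suppose it comes from a representation over $R'\supset R$. The part fixed by $\Z/\ell\Z$ is then projective of rank $2$, and $g\in\Pi$ acts on it with trace $t_g$ and determinant $1$. It becomes free over a faithfully flat extension of $R'$, contradicting the case $d=2$. \epf

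\sub{4.2}{Three traceless matrices} In this subsection and the next, $p$ is odd. Now $P$ denotes the polynomial ring over $\Z_p$ on the nine coordinates of three traceless matrices $y_1,y_2,y_3$. Put
$$ g_{ij}:=\langle y_i,y_j\rangle,\quad z_1:=y_2\times y_3,\quad z_2:=y_3\times y_1,\quad z_3:=y_1\times y_2,\quad\tau:=\langle y_1,z_1\rangle. $$
The six $g_{ij}$ $(i\le j)$ and $\tau$ are invariant. We have $\tau^2=-\det(g_{ij})$ and, by Cramer's rule,
$$ \tau y_i=\textstyle\sum_jg_{ij}z_j. \leqno{(4.2.1)}$$
Let $\overline P:=P/pP$, and consider its ideals $J:=(g_{ij})$ and $J^{[p]}:=(g_{ij}^p)$. Let $\omega$ be the product of the nine variables, and put
$$ u:=\tau\prod_{i\le j}g_{ij}^{p-1},\qquad\eta:=\tau^p\omega^{p-1}. $$
Both are homogeneous of degree $12p-9$. The derivation
$$ {\cal D}:=\sum_i\Big(y_{i,+}\frac{\partial}{\partial y_{i,0}}-2y_{i,0}\frac{\partial}{\partial y_{i,-}}\Big) $$
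comes from conjugation by $n_\theta$, so it kills all invariants.

\stm{Lemma 4.2.2}{{\rm (1)} In $\overline P$ we have $u\in J^{[p]}$.\\
{\rm (2)} The class of $\eta$ in $\overline P/J^{[p]}$ is $G$-invariant, but no element of $\eta+J^{[p]}$ is killed by ${\cal D}$.}

\pf We use the Cartier operator $\Phi:\overline P\to\overline P$. This is the $\F_p$-linear map that sends a monomial $\mu^p\omega^{p-1}$ to $\mu$ and all other monomials to $0$. It satisfies $\Phi(f^ph)=f\Phi(h)$, so $\Phi(J^{[p]})\subset J$. Every $h\in\overline P$ satisfies
$$ h=\textstyle\sum_{\mu\mid\omega^{p-1}}\mu\,\Phi(h\omega^{p-1}/\mu)^p. $$
Hence $h\in J^{[p]}$ as soon as $\Phi(h\mu)\in J$ for all monomials $\mu$.

The operator $\Phi$ kills partial derivatives. Each coefficient of ${\cal D}$ is independent of the variable with respect to which that term differentiates, so $\Phi{\cal D}=0$. If ${\cal D}h=0$, then $y_{1,+}^ph={\cal D}(y_{1,+}^{p-1}y_{1,0}h)$, whence $y_{1,+}\Phi(h)=0$. Thus
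$$ {\cal D}h=0\ \Longrightarrow\ \Phi(h)=0. \leqno{(4.2.3)}$$

(1) By (4.2.1), $u\mu\in J^{[p]}$ for every monomial $\mu\ne1$, and so $\Phi(u\mu)\in J$. By (4.2.3), $\Phi(u)=0$. Hence $u\in J^{[p]}$.

(2) Let $\mathfrak n$ be the ideal generated by the $p$-th powers of the variables. The socle of $\overline P/\mathfrak n$ is the $G$-stable line spanned by $\omega^{p-1}$. The action is trivial on it, because it factors through ${\rm PGL}_2$. The $p$-th power of (4.2.1) gives $\tau^p\mathfrak n\subset J^{[p]}$. So $\eta$ is invariant modulo $J^{[p]}$.

If ${\cal D}$ killed an element of $\eta+J^{[p]}$, then (4.2.3) would give $\tau=\Phi(\eta)\in J$. Since $\tau$ is linear in each $y_i$, it would lie in $(g_{12},g_{13},g_{23})$. This is false, as one sees by taking an orthogonal basis for $y_1,y_2,y_3$. \epf

\sub{4.3}{The group for odd $p$} We recall Pink's theorem in the form that we need.

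\stm{Theorem 4.3.1 {\rm ([15, Theorems 3.3 and 3.4])}}{Let ${\cal P}$ be a complete Noetherian local ring with finite residue field of odd characteristic $p$, and let $\Gamma\subset\SL_2({\cal P})$ be a closed pro-$p$ subgroup. Put $\Theta(w):=w-\frac12\tr(w)$. Let $L$, $L_2$ and $C$ be the closed additive groups generated by $\Theta(\Gamma)$, $[L,L]$ and $\tr(L\cdot L)$, respectively. Then $L_2\subset L$ and $CL\subset L$. Moreover, $\Gamma$ contains every $w\in\SL_2({\cal P})$ with $\Theta(w)\in L_2$ and $\tr(w)-2\in C$.}

Let $R:=\Z_p[g_{ij},\tau]\subset P$. It is free with basis $1,\tau$ over the polynomial ring $\Z_p[g_{ij}]$. The $R$-algebra generated by the $y_i$ is $E:=R+\sum Ry_i+\sum Rz_i$, and $\tr(E)\subset R$. Let ${\cal P}$ be the power series ring over $\Z_p$ on the nine variables. Let $\widehat R$ and $\widehat E=E\otimes_R\widehat R$ be the closures of $R$ in ${\cal P}$ and of $E$ in ${\rm M}_2({\cal P})$. Put
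$$ \gamma_i:=\sqrt{1+g_{ii}}+y_i\ \in\ \widehat E\cap\SL_2({\cal P}),\qquad I:=(p,\ \tau g_{ij}^p,\ g_{ij}^{6p}\;;\;i\le j)\subset R. $$
The ring $E/IE=\widehat E/I\widehat E$ is finite. We define $\Pi$ to be the subgroup of $(E/IE)^\times$ generated by $\gamma_1,\gamma_2,\gamma_3$. It is a $p$-group, because the elements of positive degree form a nilpotent ideal of $E/IE$. Write $\fC,\fA$ for $\fC_{\Z_p}(\Pi),\fA_{\Z_p}(\Pi)$. The trace and the representation given by the construction yield compatible homomorphisms
$$ \fC\longrightarrow R/I,\qquad\psi:\fA\longrightarrow P/IP. $$

In the other direction, $y_i\mapsto\Theta(\rho(\gamma_i))$ defines a $G$-equivariant homomorphism $\phi:P\to\fA$, and $\psi\phi$ is the projection. The elements $g_{ij}$ and $\tau$ are universal polynomials over $\Z[\frac12]$ in traces of words in the $\gamma_i$. So every $f\in R$ has a lift $f^\natural\in\fC$ such that $\iota(f^\natural)=\phi(f)$ and $f^\natural$ maps to $f$ in $R/I$.

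\stm{Lemma 4.3.2}{If $f\in(p,g_{ij}^p)P$ is homogeneous of degree $>2p$, then $\phi(\tau f)=0$.}

\pf The ring $\fC$ is spanned over $\Z_p$ by $1$ and the finitely many $t_\gamma$. It is local with maximal ideal $(p,t_\gamma-2)$, because $t_\gamma^p\equiv t_{\gamma^p}$ mod $p$. The elements $g_{ij}^\natural$ and $\tau^\natural$ lie in this ideal. Therefore $\phi$ induces a continuous homomorphism $\widehat\phi$ from $\widehat E$ onto a finite $\Z_p$-subalgebra of ${\rm M}_2(\fA)$. It sends $\gamma_i$ to $\rho(\gamma_i)$, since $\frac12\tr\rho(\gamma_i)$ is the square root of $1+\phi(g_{ii})$ congruent to $1$.

Let $\Gamma$ be the closure of the group generated by the $\gamma_i$ in $\SL_2({\cal P})$. It is a pro-$p$ group contained in $\widehat E$. The words that are trivial in $\Pi$ are dense in the open subgroup $\Gamma\cap(1+I\widehat E)$. So $\widehat\phi$ is trivial on this subgroup.

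Apply Theorem 4.3.1. The group $L$ contains the $y_i$ and hence the $z_i$, so $C$ contains the $g_{ij}$ and $\tau$. Thus $L$ is an $R$-module and $L_2\supset\sum Rz_j$. By (4.2.1), $L_2$ contains $m:=\tau hy_i$, where $h$ is $p$ or one of the $g_{kl}^p$. Put $w:=\sqrt{1+\langle m,m\rangle}+m$. Since $C$ is closed under multiplication, $\tr(w)-2\in C$. So $w\in\Gamma$, and visibly $w\in1+I\widehat E$. Hence $\widehat\phi(w)=1$, and the traceless part gives $\widehat\phi(m)=0$. We have shown that $\phi$ kills $\tau h$ times each of the nine variables, which proves the lemma. \epf

\noindent{\em Proof of Theorem 4.1.1 for odd $p$.} We check (4.1.2) for $v:=(\tau u)^\natural$ and $\xi:=\phi(\tau\eta)$. Both $\tau u$ and $\tau\eta$ have degree $12p-6$. The generators $g_{ij}^{6p}$ of $I$ have degree $12p$, so they play no role in this degree.

By Lemmas 4.2.2 (1) and 4.3.2, $\iota(v)=0$. The ring $R/pR$ is a domain, free over $\F_p[g_{ij}]$ on $1,\tau$. So $u\notin(p,g_{ij}^p)R$ and $\tau u\notin I$. As $p\in I$, it follows that $v\notin p\,\fC$.

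By Lemma 4.2.2 (2), the coaction of $G$ changes $\eta$ by an element of $(p,g_{ij}^p)P\otimes\Z_p[G]$ of degree $12p-9$. By Lemma 4.3.2, $\xi$ is invariant. Suppose that $\xi\in\iota(\fC)+p\,\fA$. Applying $\psi$ and taking the part of degree $12p-6$, we get $\tau\eta=f+\tau h$ in $\overline P$, with $f\in R$ and $h\in J^{[p]}$. Since ${\cal D}$ kills $f$ and $\tau$, it kills $\eta-h$. This contradicts Lemma 4.2.2 (2). \epf

\sub{4.4}{The group for $p=2$} Over $\F_2$, a matrix in $\SL_2$ is an involution or the identity exactly when its trace is $0$. So the universal representation of $\langle a_1,a_2,a_3\mid a_i^2\rangle$ over $\F_2$ is
$$ a_i=1+x_i,\qquad x_i=\begin{pmatrix}\alpha_i&b_i\\ c_i&\alpha_i\end{pmatrix}, $$
defined over $Q:=Q_0[\alpha_1,\alpha_2,\alpha_3]/(\alpha_i^2-b_ic_i)$, where $Q_0:=\F_2[b_i,c_i]$. For $\{i,j,k\}=\{1,2,3\}$, put $\Delta_k:=\tr(a_ia_j)=b_ic_j+b_jc_i$, and put $u:=\sum\alpha_i\Delta_i$. Then
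$$ \textstyle\sum b_i\Delta_i=\sum c_i\Delta_i=0,\quad u^2=\Delta_1\Delta_2\Delta_3,\quad\tr(a_1a_2a_3)=u+\sum\Delta_i. \leqno{(4.4.1)}$$
The traces generate the ring $R:=\F_2[\Delta_1,\Delta_2,\Delta_3,u]$, which is free over the polynomial ring $\F_2[\Delta_1,\Delta_2,\Delta_3]$ on $1,u$. Let $E$ be the $R$-algebra generated by the $x_i$, and put $I:=(\Delta_1^2,\Delta_2^2,\Delta_3)\subset R$. We define $\Pi$ to be the subgroup of $(E/IE)^\times$ generated by the $a_i$. As before it is a finite $2$-group.

The formula $g^2=1+\tr(g)g$ shows that
$$ (a_1a_2)^2=(a_2a_3)^4=(a_1a_3)^4=1 $$
in $\Pi$. It also shows that these relations force $I$ to vanish. Hence $\fA_{\F_2}(\Pi)=Q/IQ$, and we have a homomorphism $\fC_{\F_2}(\Pi)\to R/I$.

\medskip\noindent{\em Proof of Theorem 4.1.1 for $p=2$.} We first work modulo $2$. The element $u\Delta_1\Delta_2$ lies in $IQ$ but not in $I$. Next put $\overline\xi:=\alpha_1\alpha_2\Delta_1\Delta_2$. By (4.4.1), $\Delta_1\Delta_2$ is killed in $Q/IQ$ by $b_1,c_1,b_2,c_2$. Conjugation changes $\alpha_i$ by a linear form in $b_i,c_i$. So $\overline\xi$ is invariant in $Q/IQ$.

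The ring $Q$ is free over $Q_0$ on the square-free monomials in the $\alpha_i$. For an element of $R+IQ$, the coefficient of $\alpha_1\alpha_2$ lies in $(\Delta_1^2,\Delta_2^2,\Delta_3)Q_0$. This ideal does not contain $\Delta_1\Delta_2$. Otherwise, comparing degrees in each pair $(b_i,c_i)$, we would find that $\Delta_3$ divides $\Delta_1\Delta_2$. Hence $\overline\xi\notin R+IQ$.

We now lift to $\fA:=\fA_\Z(\Pi)$. Let $\mathfrak e$ be the ideal defined by requiring all $\rho(a_i)$ to be scalar. From $\rho(a_i)=\rho(a_i)^{-1}$ we get $2\rho(a_i)=\tr\rho(a_i)$, so $2\mathfrak e=0$. The ring $\fA/\mathfrak e$ is the group ring $\Z[\Pi^{\rm ab}]$, with trivial $G$-action, and $t_g$ maps to $2[g]$ in it. It is torsion free, so $\fA\to\fA/2\fA\times\fA/\mathfrak e$ is injective. It follows that a lift $\xi\in\mathfrak e$ of $\overline\xi$ is invariant. Finally, put
$$ v:=t_{a_1a_2a_3}\,t_{a_2a_3}\,t_{a_1a_3}-4t_{a_3}. $$
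It maps to $8[a_3]-8[a_3]=0$ in $\fA/\mathfrak e$. In $R/I$ it maps to $u\Delta_1\Delta_2$, which is nonzero there but vanishes in $\fA/2\fA$. So $v$ and $\xi$ satisfy (4.1.2). \epf

\sect{5. An example for link groups}

In Subsection 5.1 we define a family of links as closures of pure braids. In Subsection 5.2 we prove that the comparison map for their groups has a kernel. In this section $p$ is any prime, $q$ is a power of $p$, and all rings are over $\F_p$.

\sub{5.1}{The links} Let $F$ be free on $x_1,\dots,x_6$. Put $a:=x_1x_2$, $b:=x_3x_4$, $c:=x_5x_6$, and
$$ (\gamma_1,\dots,\gamma_6):=(a,\,b,\,c,\,ab,\,bc,\,ac). $$
For $l\le5$, let $\alpha_l$ be the automorphism of $F$ that sends $x\mapsto\gamma_lx\gamma_l^{-1}$ for the letters $x=x_i$ occurring in $\gamma_l$, and fixes the other $x_i$. Define $\alpha_6$ by the same rule, applied to the basis $x_1,x_2,ax_3a^{-1},ax_4a^{-1},x_5,x_6$. Each $\alpha_l$ fixes $\gamma_l$, fixes $x_1\cdots x_6=abc=(aba^{-1})(ac)$, and sends every $x_i$ to a conjugate of itself. By Artin's theorems ([2, Chapters 1 and 2]),
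$$ \beta:=\alpha_1^q\alpha_2^q\cdots\alpha_6^q $$
is a pure braid. Its closure is a link in $S^3$ with six components, whose group is $\Pi_q:=\langle F\mid\beta(w)=w\ (w\in F)\rangle$.

\stm{Theorem 5.1.1}{For every sufficiently large power $q$ of $p$, the map $\iota_{\F_p}$ for $\Pi_q$ is not injective. Its kernel survives in the completion at the trivial character.}

\sub{5.2}{Proof of Theorem 5.1.1} Let $A:=\fA_{\F_p}(F)$. Let $R\subset A$ be the subring generated by the traces and $E\subset{\rm M}_2(A)$ the $R$-span of $\rho(F)$. We write $w$ for $\rho(w)$. Automorphisms of $F$ act on $A$, $R$ and $E$. Let $A_H\subset A$ and $R_H\subset R$ be the corresponding rings for $H:=\langle a,b,c\rangle$.

Put $s_l:=\tr(\gamma_l)-2$. By the classical trace identities ([7]), $R_H$ is generated over $S:=\F_p[s_1,\dots,s_6]$ by $\tr(abc)$, which satisfies a monic quadratic equation. Modulo the $s_l$ this equation is $(X-2)^2=0$. The domain $R_H$ has dimension $9-3=6$, so $S$ is a polynomial ring.

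The following lemma uses the vanishing theorem of Peskine and Szpiro ([14, Proposition III.4.1]), which is also the tool of [6]. It says that if $\mathfrak n$ is a prime of height $h$ in a regular ring $A'$ of characteristic $p$ and $A'/\mathfrak n$ is Cohen--Macaulay, then $H^i_{\mathfrak n}(A')=0$ for $i\neq h$.

\stm{Lemma 5.2.1}{Let $0\ne h\in R_H$. There is an $m$ such that, for all large $n$,
$$ (s_1\cdots s_6)^{n-m}\in(s_1^n,\dots,s_6^n)A_H,\qquad h\,(s_1\cdots s_6)^{n-m}\notin(s_1^n,\dots,s_6^n)R_H. $$}

\pf The finite torsion free $S$-module $R_H$ embeds in a free module. Choose $m$ so that some coordinate of $h$ lies outside $(s_1^m,\dots,s_6^m)S$. Then the second assertion holds for all $n\ge m$.

The zero set of the $s_l$ in $\SL_2^3$ consists of the triples $(1+\lambda_i\nu)_{i=1,2,3}$ with $\nu$ nilpotent. With its reduced structure, it is the cone over $\mathbb P^1\times\mathbb P^2$ embedded by ${\cal O}(2,1)$. This is a normal toric variety of dimension $4$, and so it is Cohen--Macaulay ([5]). Its codimension is $5$, whence $H^6_{(s_1,\dots,s_6)}(A_H)=0$. The vanishing of the class of $(s_1\cdots s_6)^{-m}$ is the first assertion. \epf

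{\em Step 1: the relations of $\Pi_q$.} By the Cayley--Hamilton theorem, $\gamma_l^q\in B_l\gamma_l+R$ with $B_l=e_ls_l^n$. Here $n=(q-1)/2$ and $e_l=(s_l+4)^n$ for odd $p$, while $n=q-1$ and $e_l=1$ for $p=2$. Also $\gamma_l^{-q}\equiv\varepsilon_l$ mod $B_lE$ for some $\varepsilon_l\in R_H$ with $\varepsilon_l^2\equiv1$ mod $B_lR_H$.

Define $\partial_l:F\to E$ by the rule $\partial_l(ww')=\partial_l(w)w'+w\partial_l(w')$ and the following values on the basis used for $\alpha_l$. We put $\partial_l(x)=\gamma_lx-x\gamma_l$ for the letters that $\alpha_l$ conjugates, and $\partial_l(x)=0$ for the others. Then
$$ \alpha_l^q(w)-w\ \in\ B_l\,(\varepsilon_l\partial_l(w)+B_lE)\qquad(w\in F), $$
as one checks on the basis. By induction, $\beta_l:=\alpha_1^q\cdots\alpha_l^q$ is the identity modulo $(B_1,\dots,B_l)$ on $R$ and on $E$. So the elements $B_l':=\beta_{l-1}(B_l)$ generate the ideal $I:=(B_1,\dots,B_6)R$. Telescoping gives
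$$ \beta(w)-w=\textstyle\sum_lB'_l\,v_l(w),\qquad v_l(w)\in\varepsilon_l\partial_l(w)+IE. \leqno{(5.2.2)}$$

{\em Step 2: independence of the $\partial_l$.} Let $\pi:F\to H$ be the retraction with $x_1\mapsto b$, $x_3\mapsto c$, $x_5\mapsto a$. It induces retractions $A\to A_H$ and $R\to R_H$. We claim that the six maps $\pi\partial_l$ are linearly independent over the fraction field $K$ of $A_H$.

Suppose $\sum k_l\,\pi\partial_l=0$. Evaluation at $x_1,x_2$ shows that $k_1a+k_4ab+k_6ac$ commutes with $a$ and $b$, so it is scalar. Since $1,a,ab,ac$ are independent over $K$, we get $k_1=k_4=k_6=0$. Evaluation at $x_5,x_6$ then shows that $k_3c+k_5bc$ is scalar, so $k_3=k_5=0$. Evaluation at $x_3$ gives $k_2=0$.

The group $H$ spans ${\rm M}_2(K)$. So there are $w_j,w_j'\in F$ $(1\le j\le6)$, independent of $q$, such that
$$ h:=\det\big(\tr(\partial_l(w_j)w'_j)\big)_{l,j}\in R\quad\mbox{satisfies}\quad\pi(h)\neq0. $$

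{\em Step 3: an element of the kernel.} Put $h_q:=\det(\tr(v_l(w_j)w'_j))\in R$. It is congruent to $\varepsilon_1\cdots\varepsilon_6h$ modulo $I$. By (5.2.2), the six elements $\sum_lB_l'\,\tr(v_l(w_j)w'_j)$ vanish in $\fA_{\F_p}(\Pi_q)$. By Cramer's rule, so does the ideal $h_qIA$. Choose $m$ by Lemma 5.2.1 for $\pi(h)$, take $q$ large, and put
$$ f:=h_q\,e_1\cdots e_6\,(s_1\cdots s_6)^{n-m}\ \in\ R\cap h_qIA. $$
Writing $f$ as a polynomial in traces, we obtain $v\in\fC_{\F_p}(\Pi_q)$ with $\iota(v)=0$.

On the other hand, (5.2.2) shows that $w\mapsto\tr(\pi(w))$ is a pseudo-representation of $\Pi_q$ over the Artinian local ring $R_H/(s_1^n,\dots,s_6^n)$. It deforms the trivial character. It sends $v$ to a unit times $\pi(h)(s_1\cdots s_6)^{n-m}$, which is nonzero by Lemma 5.2.1. \epf

\rem{Remark 5.2.3} For general groups our bounds are sharp, but for link groups a gap remains. We do not decide whether $\iota_{\F_p}$ can fail to be an isomorphism for a link with three, four or five components, or with two components when $p=2$. Nor do we decide whether it can fail to be surjective for a link group.

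\begin{flushleft}
{\small
{\bf References}\\
{[1]} J. Bella\"iche, G. Chenevier, Families of Galois representations and Selmer groups, Ast\'erisque {\bf 324} (2009).\\
{[2]} J. Birman, Braids, links, and mapping class groups, Ann. of Math. Studies {\bf 82}, Princeton Univ. Press, 1974.\\
{[3]} G. Brumfiel, H. Hilden, ${\rm SL}(2)$ representations of finitely presented groups, Contemp. Math. {\bf 187}, Amer. Math. Soc., 1995.\\
{[4]} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, Automorphic forms and Galois representations, Vol. 1, 221--285, London Math. Soc. Lecture Note Ser. {\bf 414}, 2014.\\
{[5]} M. Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann. of Math. {\bf 96} (1972), 318--337.\\
{[6]} M. Hochster, J. Jeffries, V. Pandey, A. K. Singh, When are the natural embeddings of classical invariant rings pure?, Forum Math. Sigma {\bf 11} (2023); arXiv:2210.09351.\\
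{[7]} R. Horowitz, Characters of free groups represented in the two-dimensional special linear group, Comm. Pure Appl. Math. {\bf 25} (1972), 635--649.\\
{[8]} T. Kitayama, M. Morishita, R. Tange, Y. Terashima, On certain $L$-functions for deformations of knot group representations, Trans. Amer. Math. Soc. {\bf 370} (2018), 3171--3195.\\
{[9]} J. Luo, Pseudorepresentations not arising from genuine representations, arXiv:2310.16953.\\
{[10]} J. March\'e, Character varieties in ${\rm SL}_2$ and Kauffman skein algebras, arXiv:1510.09107.\\
{[11]} B. Mazur, Deforming Galois representations, Galois groups over $\mathbb Q$, 385--437, Math. Sci. Res. Inst. Publ. {\bf 16}, Springer, 1989.\\
{[12]} M. Morishita, Y. Takakura, Y. Terashima, J. Ueki, On the universal deformations for ${\rm SL}_2$-representations of knot groups, Tohoku Math. J. {\bf 69} (2017), 67--84; arXiv:1409.4226.\\
{[13]} K. Nakamoto, Representation varieties and character varieties, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 159--189.\\
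{[14]} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. IH\'ES {\bf 42} (1973), 47--119.\\
{[15]} R. Pink, Classification of pro-$p$ subgroups of ${\rm SL}_2$ over a $p$-adic ring, where $p$ is an odd prime, Compositio Math. {\bf 88} (1993), 251--264.\\
{[16]} C. Procesi, A formal inverse to the Cayley--Hamilton theorem, J. Algebra {\bf 107} (1987), 63--74.\\
{[17]} J. Przytycki, A. Sikora, On skein algebras and $Sl_2(\mathbb C)$-character varieties, Topology {\bf 39} (2000), 115--148.\\
{[18]} K. Saito, Character variety of representations of a finitely generated group in ${\rm SL}_2$, Topology and Teichm\"uller spaces, 253--264, World Sci. Publ., 1996.\\
{[19]} C. Wang-Erickson, Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings, Math. Ann. {\bf 371} (2018), 1615--1681.\\
}
\end{flushleft}
\end{document}
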